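\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\sqrt{-1}}

\title{Focus-focus singularities in every smoothness class:\\ classification, finite determinacy and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
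\maketitle

\begin{abstract}
We classify focus-focus singularities with $n$ pinch points up to fiberwise $C^r$-diffeo\-mor\-phisms for every $r\ge1$, extending the $C^\infty$ classification of Bolsinov and Izosimov. The $C^r$-type is encoded by the $\lceil r/2\rceil$-jet of a plane curve, the complex bifurcation diagram, whereas all singularities with the same $n$ are bi-Lipschitz equivalent. We then prove the finite determinacy conjecture of Bolsinov and Izosimov in a sharp form: a generic singularity has exactly $(n-1)^2$ smooth invariants, and its smooth type is determined by its $C^{2n-3}$-type but not by its $C^{2n-4}$-type. We also treat non-generic singularities, and find all obstructions to product decomposition for families.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to find out how the classification of focus-focus singularities depends on the smoothness of the maps used to compare them, and how many invariants there are in each smoothness class.

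An integrable system with two degrees of freedom is given by a proper map $\F\colon M^4\to\R^2$ from a symplectic manifold, whose components Poisson commute and are independent almost everywhere. A fiber of $\F$ whose critical points are all of focus-focus type is a torus with $n$ pinch points. By the work of V.\,Matveev \cite{Mat} and N.T.\,Zung \cite{Z2}, the number $n$ determines a neighborhood of this fiber up to fiberwise homeomorphism. At the other extreme, its symplectic type is described by $n$ formal power series. This is due to S.\,V\~u Ng\d{o}c \cite{VN} for $n=1$ and to \'A.\,Pelayo and X.\,Tang \cite{PT} in general.

The existence of smooth invariants for $n\ge2$ was observed in \cite[Section 9.8.2]{BF}, see also \cite{Iz}, and the smooth classification was obtained by A.\,Bolsinov and A.\,Izosimov \cite{BI}. They attach to a singularity its \emph{gluing maps} $\phi_{1,2},\dots,\phi_{1,n}$, which are germs of real diffeomorphisms of $(\C,0)$. Their main theorem states that two singularities are $C^\infty$-equivalent exactly when
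\begin{equation}\label{action}
\tilde\phi_{1,i}=\psi_1\circ\phi_{1,i}\circ\psi_i^{-1},\qquad i=2,\dots,n,
\end{equation}
for some germs of diffeomorphisms $\psi_1,\dots,\psi_n$, each divisible by $z$ or by $\bar z$. Our first result extends this theorem to finite smoothness. Here $C^{m,1}$ is the class of maps whose derivatives of order $m$ are Lipschitz.

\begin{introtheorem}[=Theorem \ref{thm:main}]\label{A}
For $k\ge1$ and two focus-focus singularities with $n$ pinch points, the following are equivalent: they are $C^{2k-1}$-equivalent; they are $C^{2k,1}$-equivalent; relation \eqref{action} can be satisfied by $k$-jets. Moreover, any two such singularities are bi-Lipschitz equivalent.
\end{introtheorem}

So the classification changes only at odd integers. In particular, the invariants of $k$-jets, called $C^k$-invariants in \cite{BI}, are complete invariants of $C^{2k-1}$-equivalence.

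Relation \eqref{action} involves infinite-dimensional groups, and in \cite{BI} its generic orbits were described only for $n=2$. For general $n$, it was conjectured there that generic orbits are separated by jets of some order $k(n)$, and it was shown that there are at most $(n-1)(2n-3)$ invariants of finite order \cite[Remark 3.26, Proposition 3.27]{BI}. We prove the conjecture, with the optimal value $k(n)=n-1$, and find the exact number of invariants. Below, \emph{generic} refers to an explicit open and dense condition on the $2$-jets of the gluing maps (Definition \ref{def:index}).

\begin{introtheorem}[=Theorem \ref{thm:nf}]\label{B}
A generic singularity with $n\ge2$ pinch points has a polynomial normal form of degree $n-1$, which depends on $(n-1)^2$ real parameters and is unique up to a group of order four. For every generic singularity, $C^{2n-3}$-equivalence implies $C^\infty$-equivalence, while $C^{2n-4,1}$-equivalence does not. For $1\le k\le n-1$, the number of invariants of $C^{2k-1}$-equivalence is $k(2n-2-k)$.
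\end{introtheorem}

The proof starts from the observation that an orbit of \eqref{action} is the same thing as a formal plane curve with $n$ pairs of complex conjugate smooth branches, taken up to real changes of coordinates. This curve is the set of critical values of the complexified map $\F$, so we call it the \emph{complex bifurcation diagram}. It also gives access to all non-generic singularities.

\begin{introtheorem}[=Theorem \ref{thm:det} + Corollary \ref{cor:poly} + Theorem \ref{thm:index} + Proposition \ref{prop:sharp}]\label{C}
Every focus-focus singularity is $C^\infty$-equivalent to one with polynomial normal charts. Its smooth type is determined by its $C^r$-type for some finite $r$ if and only if the branches of its diagram are distinct. If they are pairwise transversal, one can take $r=4n-7-2\rho$, where $\rho\in\{0,\dots,n-2\}$ is an invariant of the $2$-jet. This value of $r$ is optimal for all $n$ and $\rho$.
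\end{introtheorem}

For $n=2$ this yields the complete list of singularities (Corollary \ref{cor:two}).

Finally, \cite{BI} uses a family of double pinched singularities to disprove the conjecture of Zung \cite{Z1} on smooth decomposition into almost direct products. We show that, for the direct product decomposition of such families, the invariants above are the only obstructions.

\begin{introtheorem}[=Theorem \ref{thm:product}]
The higher rank singularity associated with a family of focus-focus singularities is always bi-Lipschitz equivalent to a direct product. For $1\le r\le\infty$, it is $C^r$-equivalent to a direct product if and only if the members of the family are $C^r$-equivalent to each other.
\end{introtheorem}

Some of our tools are borrowed. The proof of Theorem \ref{A} uses the Moser path method, with a gradient-like vector field of the kind used in the theory of sufficiency of jets \cite{Kuo,Tak}. On the side of curves, finite determinacy of reduced plane curves is classical. J.-M.\,Granger \cite{Gr} found normal forms for complex curves with $m$ smooth transversal branches, and showed that for even $m$ the generic curve has $(m-2)^2/4$ moduli. Other proofs were given by Y.\,Genzmer and E.\,Paul \cite{GP}, and by M.E.\,Hernandes and M.E.\,Rodrigues Hernandes \cite{HH}, who also classify arbitrary reduced plane curves. The number $(n-1)^2$ in Theorem \ref{B} is the real counterpart of Granger's number for $m=2n$, and the elimination of terms degree by degree in Section \ref{sec:generic} is the method of these papers. Since we need real coordinate changes, an explicit genericity condition and sharp bounds in terms of $\rho$, we prove all statements about curves directly.

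\section{Definitions and known results}

Throughout the paper $n\ge2$, and \emph{smooth} means $C^\infty$ in the real sense. We follow the setting of \cite{BI}, which does not require a symplectic form.

\begin{definition}
An \emph{$n$-pinched focus-focus singularity} is a germ of a smooth map $\F\colon (M^4,L)\to(\R^2,0)$, with $M^4$ oriented, along a compact fiber $L=\F^{-1}(0)$, such that:
\begin{enumerate}
\item $L$ is a torus with $n$ pinch points $P_1,\dots,P_n$, labeled in cyclic order, and these are the only critical points of $\F$ on $L$.
\item For each $i$ there are a positively oriented smooth chart $(u,v)\colon (M^4,P_i)\to(\C^2,0)$ and a smooth chart $\phi_i\colon(\R^2,0)\to(\C,0)$ with $\phi_i\circ\F=uv$.
\end{enumerate}
We call $u,v$ \emph{normal coordinates}, $\phi_i$ a \emph{normal chart}, and $\phi_{i,j}:=\phi_i\circ\phi_j^{-1}$ the \emph{gluing maps}.
\end{definition}

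Two singularities $\F,\tilde\F$ are \emph{$C^r$-equivalent} if there are germs of $C^r$-diffeomorphisms $\Psi\colon(M,L)\to(\tilde M,\tilde L)$ and $\psi\colon(\R^2,0)\to(\R^2,0)$ such that $\tilde\F\circ\Psi=\psi\circ\F$ and $\Psi(P_i)=\tilde P_i$. We define $C^{m,1}$-equivalence in the same way; for $m=0$ it is bi-Lipschitz equivalence. The smoothness of $\psi$ follows from that of $\Psi$, because $\F$ and $\tilde\F$ have smooth sections through regular points of the singular fibers. To pass to unlabeled singularities, one factors out the dihedral group of relabelings.

A germ, or a $k$-jet, of a diffeomorphism of $(\C,0)$ is \emph{liftable} if its Taylor expansion in $z,\bar z$ is divisible by $z$ or by $\bar z$. We use the following results.

\begin{theorem}[{\cite[Proposition 3.2, Theorems 3.3, 3.8, 4.1]{BI}}]\label{thm:BI}
\leavevmode
\begin{enumerate}
\item The normal charts at $P_i$ are the maps $\psi\circ\phi_i$, where $\psi$ is a liftable germ.
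\item Two singularities are $C^\infty$-equivalent if and only if \eqref{action} holds for some liftable germs $\psi_i$. It is enough that \eqref{action} hold for Taylor series.
\item Any germs of diffeomorphisms $\phi_{1,2},\dots,\phi_{1,n}$ are the gluing maps of some singularity, and any singularity admits a symplectic form for which its fibers are Lagrangian.
\end{enumerate}
\end{theorem}

By the last statement, all singularities constructed below occur in integrable systems.

\section{Classification in finite smoothness}

In this section we prove the main classification theorem.

\begin{theorem}\label{thm:main}
Let $\F$ and $\tilde\F$ be $n$-pinched focus-focus singularities. Then they are bi-Lipschitz equivalent. For every integer $k\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\F$ and $\tilde\F$ are $C^{2k-1}$-equivalent;
\item[(ii)] $\F$ and $\tilde\F$ are $C^{2k,1}$-equivalent;
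\item[(iii)] the $k$-jets of the gluing maps satisfy \eqref{action} for some liftable $k$-jets $\psi_1,\dots,\psi_n$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. We write $\xi=(u,v)$ and $|\xi|^2=|u|^2+|v|^2$.

\subsection{Lifts of finite smoothness}

The first lemma is a finite order version of the argument in \cite[Theorem 3.3]{BI}.

\begin{lemma}\label{lem:nec}
Let $k\ge1$, and let $(\Psi_1,\Psi_2)$ and $\theta$ be germs of $C^{2k-1}$-diffeomorphisms of $(\C^2,0)$ and $(\C,0)$ such that $\theta(uv)=\Psi_1\Psi_2$. Then the $k$-jet of $\theta$ is liftable.
\end{lemma}

\begin{proof}
Let $S(z,\bar z)=az+b\bar z+\dots$ be the Taylor polynomial of $\theta$ of degree $k$, and let $f_1,f_2$ be those of $\Psi_1,\Psi_2$ of degree $2k-1$. We have $\theta(uv)=S(uv,\bar u\bar v)+o(|\xi|^{2k})$. Since $\Psi_1(0)=\Psi_2(0)=0$, we also have $\Psi_1\Psi_2=f_1f_2+o(|\xi|^{2k})$. Hence, as polynomials in four independent variables $u,\bar u,v,\bar v$,
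\begin{equation}\label{taylor}
S(uv,\bar u\bar v)\equiv f_1f_2\quad\text{modulo terms of degree}>2k.
\end{equation}
In particular, the non-zero quadratic form $auv+b\bar u\bar v$ is a product of two linear forms. Its rank is thus at most two, so $ab=0$. After conjugating $\theta,\Psi_1,\Psi_2$ and swapping $\Psi_1,\Psi_2$ if necessary, we may assume that $b=0$ and that the linear part of $f_2$ is a non-zero multiple of $v$.

Suppose that $S(0,\bar z)=c\bar z^j+\dots$ with $c\neq0$. Then $j\le k$. Putting $u=0$ in \eqref{taylor}, we see that $c\bar u^j\bar v^j$ is the product of the lowest degree parts of $f_1|_{u=0}$ and $f_2|_{u=0}$. So it is divisible by $v$, which is false. Therefore $S$ is divisible by $z$.
\end{proof}

\subsection{Trivialization of families}

Let $T\subset\R^s$ be a closed cube containing $0$. A \emph{family} of focus-focus singularities is a map $\F_t(\,\cdot\,)$, $t\in T$, defined and smooth near its compact zero set $\bigcup_t L_t\times\{t\}\subset M\times T$, such that each $\F_t$ is an $n$-pinched singularity, and the pinch points $P_i(t)$, the normal coordinates and the normal charts $\phi_i^t$ depend smoothly on $t$.

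\begin{lemma}\label{lem:triv}
Let $0\le k\le\infty$, and assume that the $k$-jets at $0$ of the charts $\phi_i^t$ do not depend on $t$. Then there is a $C^{2k,1}$-diffeomorphism (smooth if $k=\infty$) of the form $(p,t)\mapsto(\Psi_t(p),t)$, defined near $L_0\times T$, such that $\F_t\circ\Psi_t=\F_0$ and $\Psi_t(P_i(0))=P_i(t)$.
\end{lemma}

For $k=0$ the assumption is void.

\begin{proof}
For each $j=1,\dots,s$ we construct a vector field $Z_j$ on $M\times T$ that projects to $\partial/\partial t_j$ and satisfies $Z_j\F=0$. These conditions are affine in $Z_j$, so local solutions can be patched by a partition of unity. Away from the pinch points the map $(\F,t)$ is a submersion, and smooth local solutions exist.

Near the locus of the points $P_i(t)$ we use the coordinates $(u,v,t)$. Put
\[
e(z,t):=\frac{\partial\phi_i^t}{\partial t_j}\bigl((\phi_i^t)^{-1}(z)\bigr).
\]
This function is smooth, and its $k$-jet in $z$ vanishes at $z=0$. Define $Z_j$ to be the lift of $\partial/\partial t_j$ with
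\begin{equation}\label{field}
\dot u=\frac{\bar v\,e(uv,t)}{|\xi|^2},\qquad \dot v=\frac{\bar u\,e(uv,t)}{|\xi|^2},
\end{equation}
and $\dot u=\dot v=0$ for $\xi=0$. Then $Z_j(uv)=e(uv,t)$. Differentiating the identity $\phi_i^t\circ\F_t=uv$ along $Z_j$, we get $Z_j\F=0$.

The smooth function $e(uv,t)$ vanishes to order $2k+2$ along $\xi=0$, while $\bar v/|\xi|^2$ and $\bar u/|\xi|^2$ are homogeneous of degree $-1$. So the partial derivatives of order $m$ of the functions \eqref{field} are $O(|\xi|^{2k+1-m})$. Those of order at most $2k$ tend to zero as $\xi\to0$, and those of order $2k+1$ are bounded. Hence $Z_j$ is of class $C^{2k,1}$, and it is smooth if $k=\infty$. We choose the partition of unity so that $Z_j$ is given by \eqref{field} near the pinch points.

The flow of $Z_j$ has the same smoothness as $Z_j$, jointly in time and the initial point. It preserves $\F$ and the loci of pinch points. Near the zero set the levels of $\F$ are compact, so trajectories exist for as long as $t$ stays in $T$. Now define $(\Psi_t(p),t)$ by moving the point $(p,0)$ along $Z_1,\dots,Z_s$ successively, for times $t_1,\dots,t_s$. The inverse map is obtained by running these flows backwards.
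\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). Let $(\Psi,\psi)$ be a $C^{2k-1}$-equivalence, and put $\psi_i:=\tilde\phi_i\circ\psi\circ\phi_i^{-1}$. These germs satisfy \eqref{action}. Lemma \ref{lem:nec}, applied to $\Psi$ written in normal coordinates at $P_i$ and $\tilde P_i$, shows that their $k$-jets are liftable. So (i) implies (iii).

We prove the implication (iii)$\Rightarrow$(ii) together with the bi-Lipschitz statement, which is the case $k=0$. If $k\ge1$, represent the jets $\psi_i$ by polynomials and replace $\phi_i$ by the normal charts $\psi_i\circ\phi_i$. Then $\phi_{1,i}$ and $\tilde\phi_{1,i}$ have the same $k$-jet. If $k=0$, conjugate some of the charts so that all gluing maps preserve orientation. In both cases the germ
\[
\theta_i:=\phi_{1,i}^{-1}\circ\tilde\phi_{1,i}
\]
is the endpoint of a smooth path $\theta_i^t$, $t\in[0,1]$, of germs of diffeomorphisms of $(\C,0)$, which starts at the identity and has constant $k$-jet. For $k\ge1$ one takes the linear interpolation, and for $k=0$ one uses that $\mathrm{GL}_2^+(\R)$ is connected. For $i=1$ we take $\theta_1^t=\id$.

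We now deform $\F$ on the fixed manifold $M$ (compare \cite[Proposition 4.2]{BI}). Let $U_i$ be disjoint domains of normal coordinates, and let $\chi_i\colon U_i\to[0,1]$ be smooth, compactly supported and equal to $1$ near $P_i$. In a neighborhood of $L$, put
\[
\F_t(\xi):=\phi_i^{-1}\bigl(\theta_i^{\,t\chi_i(\xi)}(uv)\bigr)\ \text{ on } U_i,\qquad \F_t:=\F\ \text{ elsewhere}.
\]
This map is smooth and its zero set is $L$. Since $\theta_i^t(0)=0$ for all $t$, at the points of $L\cap U_i$ we have
\[
d(\phi_i\circ\F_t)=d_0\theta_i^{\,t\chi_i}\circ d(uv).
\]
So $\F_t$ has no new critical points on $L$. Near $P_i$ we have $(\theta_i^t)^{-1}\circ\phi_i\circ\F_t=uv$. Thus $\F_t$ is a family of focus-focus singularities with the same normal coordinates as $\F=\F_0$, and its normal charts $(\theta_i^t)^{-1}\circ\phi_i$ have constant $k$-jets.

By Lemma \ref{lem:triv}, $\F$ is $C^{2k,1}$-equivalent to $\F_1$. The gluing maps of $\F_1$ are $\phi_{1,i}\circ\theta_i=\tilde\phi_{1,i}$, so $\F_1$ is $C^\infty$-equivalent to $\tilde\F$ by Theorem \ref{thm:BI}.
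\end{proof}

\begin{remark}
Theorem \ref{thm:main} covers all H\"older classes as well: for real $r$ with $2k-1\le r<2k+1$, $C^r$-equivalence is the same as condition (iii).
\end{remark}

\section{The complex bifurcation diagram and finite determinacy}

In this section we restate the classification in terms of plane curves and decide which singularities are finitely determined.

\subsection{From gluing maps to plane curves}

Let $x,y$ be the coordinates on the base, and let $\HH$ be the upper half-plane. From now on, normal charts are chosen to preserve orientation. By the formal implicit function theorem, the Taylor series of $\phi_i$ is the product of an invertible element of $\C[[x,y]]$ and a series $y-g_i(x)$, where
\[
g_i(x)=\tau_ix+a_ix^2+\dots\in\C[[x]].
\]
The Jacobian of the map $y-\tau_ix\colon\R^2\to\C$ equals $\operatorname{Im}\tau_i$, so $\tau_i\in\HH$. By Theorem \ref{thm:BI}, the series $g_i$ does not depend on the choice of $\phi_i$.

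\begin{definition}
The \emph{complex bifurcation diagram} of $\F$, or simply its \emph{diagram}, is the tuple $g=(g_1,\dots,g_n)=\tau x+ax^2+\dots$, where $\tau\in\HH^n$ and $a\in\C^n$. Its \emph{branches} are the $2n$ formal curves $y=g_i(x)$ and $y=\bar g_i(x)$.
\end{definition}

To explain the name, note that the complexification of the local model is $(u,\bar u,v,\bar v)\mapsto(z,\bar z)=(uv,\bar u\bar v)$. Its critical values form the two lines $z=0$ and $\bar z=0$, which are the $i$-th pair of branches. By Borel's lemma and Theorem \ref{thm:BI}, every tuple $g$ with $g(0)=0$ and $\tau\in\HH^n$ is the diagram of some singularity.

A real formal diffeomorphism $\psi$ of $(\R^2,0)$ takes pairs of conjugate branches to pairs of conjugate branches. So it takes $g$ to another diagram, denoted by $\psi g$. On the slopes $\tau_i$ it acts by a hyperbolic isometry of $\HH$, which is trivial exactly when the linear part of $\psi$ is scalar. We call $g$ and $\tilde g$ \emph{$k$-equivalent} if $\psi g\equiv\tilde g \pmod{x^{k+1}}$ for some $\psi$, and \emph{$\infty$-equivalent} if $\psi g=\tilde g$ for some $\psi$.

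\begin{proposition}\label{prop:diagram}
For $r=1,2,\dots,\infty$, two singularities are $C^r$-equivalent if and only if their diagrams are $\lceil r/2\rceil$-equivalent.
\end{proposition}

\begin{proof}
Let $k=\lceil r/2\rceil$. By Theorems \ref{thm:main} and \ref{thm:BI}, $C^r$-equivalence means that \eqref{action} holds for liftable $k$-jets. Relation \eqref{action} says that $\psi:=\tilde\phi_i^{-1}\circ\psi_i\circ\phi_i$ does not depend on $i$. So we have to decide when there is a $\psi$ for which all the germs $\tilde\phi_i\circ\psi\circ\phi_i^{-1}$ have liftable $k$-jets. This means that $\tilde\phi_i\circ\psi$ is a multiple of $\phi_i$ or of $\bar\phi_i$, modulo terms of degree greater than $k$. Equivalently, $\tilde\phi_i\circ\psi$ is $O(x^{k+1})$ on one of the branches $y=g_i$, $y=\bar g_i$. This is the same as $(\psi g)_i\equiv\tilde g_i\pmod{x^{k+1}}$.
\end{proof}

The simplest invariants of a diagram are the \emph{contact orders}
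\[
m_{ij}:=\operatorname{ord}(g_i-g_j)=\dim\C[[x,y]]/(\phi_i,\phi_j)\in\{1,2,\dots,\infty\}.
\]
In other words, $m_{ij}$ is the least $m$ for which $\bar z^m$ occurs in the Taylor series of $\phi_{i,j}$. These numbers are preserved by $\infty$-equivalence, and the numbers $\min(m_{ij},k+1)$ are preserved by $k$-equivalence.

We will need a formula for the action of $\psi=\id+(A,B)$, where $A,B\in\R[[x,y]]$ have order at least two. Put $\alpha_i=A(x,g_i)$, $\beta_i=B(x,g_i)$ and $\delta=\psi g-g$. Then $(g_i+\delta_i)(x+\alpha_i)=g_i(x)+\beta_i$, and hence
\begin{equation}\label{delta}
\delta_i(x+\alpha_i)=\beta_i-g_i'\alpha_i+O(\alpha_i^2).
\end{equation}
Since $\alpha_i=O(x^2)$, the left-hand side has the same leading term as $\delta_i(x)$.

\subsection{Finite determinacy}

Suppose that there are $p$ distinct series among $g_1,\dots,g_n$, and let $I$ be a set of $p$ indices representing them. Put $\kappa:=1$ if $p=1$, and otherwise
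\[
\kappa:=p-2+\max_{i\in I}\sum_{j\in I\setminus\{i\}}m_{ij}.
\]

\begin{theorem}\label{thm:det}
Assume that $\tilde\F$ is $C^{2\kappa-1}$-equivalent to $\F$, and that $\tilde m_{ij}=\infty$ whenever $m_{ij}=\infty$ $(i\neq j)$. Then $\tilde\F$ is $C^\infty$-equivalent to $\F$.

For $p=n$ the second assumption is void. For $p<n$ it cannot be dropped: for every finite $r$, some singularity is $C^r$-equivalent but not $C^\infty$-equivalent to $\F$.
\end{theorem}

\begin{proof}
If $p=1$, the diffeomorphism $\tilde\phi_1^{-1}\circ\phi_1$ takes $g$ to $\tilde g$. Let $p\ge2$. By Proposition \ref{prop:diagram}, we may assume that $g\equiv\tilde g\pmod{x^l}$ with $l=\kappa+1$. We show how to pass from such a congruence for any $l>\kappa$ to the one for $l+1$. Fix $i\in I$ and consider the real series
\[
h:=x^{q}\prod_{j\in I\setminus\{i\}}(y-g_j)(y-\bar g_j),\qquad q:=l-(p-1)-\sum_{j\in I\setminus\{i\}}m_{ij}\ \ge\ l-\kappa-1\ \ge\ 0 .
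\]
Its order is $q+2p-2\ge2$, and it vanishes on the branches $y=g_j$ with $j\in I\setminus\{i\}$. Since $g_i-\bar g_j$ has order one, we have $h(x,g_i)=cx^l+\dots$ with $c\ne0$.

For $\lambda,\nu\in\R$, the diffeomorphism $\id+(\lambda h,\nu h)$ preserves the series $g_j$ with $j\in I\setminus\{i\}$. By \eqref{delta}, it adds $c(\nu-\lambda\tau_i)x^l+O(x^{l+1})$ to $g_i$. As $\tau_i\notin\R$, the coefficient $c(\nu-\lambda\tau_i)$ can be made equal to any complex number. Doing this for each $i\in I$ in turn, we achieve $g_i\equiv\tilde g_i\pmod{x^{l+1}}$ for all $i\in I$. By the second assumption, the same then holds for the remaining indices.

The order of $h$ tends to infinity with $l$. So the infinite composition of these diffeomorphisms converges as a formal series, and it takes $g$ to $\tilde g$.

If $p<n$, take $i\neq j$ with $g_i=g_j$, and add $x^l$ to $g_j$ with $l$ large. The new diagram is $(l-1)$-equivalent to $g$. It is not $\infty$-equivalent to $g$, because $m_{ij}$ has become finite.
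\end{proof}

\begin{corollary}\label{cor:poly}
Every focus-focus singularity is $C^\infty$-equivalent to one whose normal charts $y-g_i(x)$ are polynomials of degree at most $\kappa$. Two singularities that are $C^r$-equivalent for all finite $r$ are $C^\infty$-equivalent.
\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{thm:det} to the truncation of $g$ at degree $\kappa$. For the second, note that the two singularities have the same contact orders.
\end{proof}

\subsection{The complete list of double pinched singularities}

The first family below is the generic case settled in \cite[Theorem 3.23]{BI}, and the germs $z+\bar z^m$ appear in \cite[Remark 3.25]{BI} as inequivalent examples. We show that there is nothing else.

\begin{corollary}\label{cor:two}
Every double pinched singularity is $C^\infty$-equivalent to exactly one of the singularities with gluing maps
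\[
z+\mu\bar z\quad(0<\mu<1),\qquad z+\bar z^m\quad(m=2,3,\dots),\qquad z .
\]
The singularity with gluing map $z+\bar z^m$ is $C^{2m-2,1}$-equivalent, but not $C^{2m-1}$-equivalent, to the one with gluing map $z$.
\end{corollary}

\begin{proof}
The three cases correspond to $m=1$, $1<m<\infty$ and $m=\infty$, where $m:=m_{12}$. The first is covered by \cite[Section 3.5]{BI}, and the last is the case $p=1$ of Theorem \ref{thm:det}.

Let $1<m<\infty$, so that $\kappa=m$. In the coordinate $z=\phi_2$, the chart $\phi_1$ is an invertible multiple of $z+c\bar z^m$ with $c\ne0$, modulo terms of degree greater than $m$. By Theorem \ref{thm:det}, we may assume that the gluing map is $z+c\bar z^m$. Conjugation by $z\mapsto\lambda z$ replaces $c$ by $c\lambda\bar\lambda^{-m}$, and this equals $1$ for a suitable $\lambda\in\C^*$.

The last statement follows from Theorem \ref{thm:main}, because $\min(m_{12},k+1)$ is an invariant of $k$-equivalence.
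\end{proof}

\section{Transversal singularities and normal forms}\label{sec:generic}

We call a singularity \emph{transversal} if the slopes $\tau_1,\dots,\tau_n$ are distinct, that is, if $m_{ij}=1$ for $i\neq j$. In terms of the first order invariants of \cite{BI}, this means that $0,\mu_2,\dots,\mu_n$ are distinct. In this section we find the optimal order of determinacy for such singularities, and normal forms for the generic ones.

\subsection{A second order invariant}

We regard $\C^n$ as a real algebra with componentwise multiplication. For an integer $d$, put
\[
V_d:=\{R(\tau)\in\C^n\mid R\in\R[t],\ \deg R\le d\},
\]
so that $V_d=0$ for $d<0$. A real polynomial vanishing at all $\tau_i$ has $2n$ distinct roots. Therefore $\dim V_d=\min(d+1,2n)$ for $d\ge0$. Using the quadratic coefficient $a\in\C^n$ of the diagram, we define
\[
K_d:=\{c\in V_d\mid ac\in V_{d+3}\},\qquad W_l:=V_{l+1}+aV_{l-2}.
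\]
The spaces $K_d$ increase with $d$, and
\begin{equation}\label{dimW}
\dim W_l=\dim V_{l+1}+\dim V_{l-2}-\dim K_{l-2}.
\end{equation}

\begin{definition}\label{def:index}
The \emph{index} $\rho$ of a transversal singularity is the least $d$ such that $K_d\ne0$. A singularity is \emph{generic} if it is transversal and $\rho=n-2$.
\end{definition}

We first compute the leading term of the action of $\psi=\id+X$, where $X$ has order $d\ge2$. Let $X_j=(A_j,B_j)$ be the homogeneous part of $X$ of degree $j$, and put
\[
Q_j(t):=B_j(1,t)-tA_j(1,t).
\]
Every real polynomial of degree at most $j+1$ arises in this way. Also, $Q_j=0$ if and only if $X_j=h\cdot(x,y)$ for a homogeneous polynomial $h$ of degree $j-1$. The error term in \eqref{delta} is $O(x^{2d})$, where $2d\ge d+2$, and $g-xg'=-ax^2+\dots$. So \eqref{delta} gives
\begin{align}
\psi g-g&=Q_d(\tau)\,x^d+O(x^{d+1}),\label{lead1}\\
\psi g-g&=\bigl(Q_{d+1}(\tau)-a\,h(1,\tau)\bigr)x^{d+1}+O(x^{d+2})\qquad\text{if } X_d=h\cdot(x,y).\label{lead2}
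\end{align}
In particular, diffeomorphisms tangent to the identity move $a$ exactly through the coset $a+V_3$.

\begin{lemma}\label{lem:index}
\leavevmode
\begin{enumerate}
\item The index is an invariant of $2$-equivalence, and $0\le\rho\le n-2$.
\item Each of these values is attained for every $\tau$. The generic pairs $(\tau,a)$ form an open dense subset of $\HH^n\times\C^n$.
\item For $l\ge2$, we have $W_l=\C^n$ if and only if $l>2n-3-\rho$.
\item In the generic case, $W_l$ has codimension $2n-2l-1$ for $2\le l\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Adding an element of $V_3$ to $a$ does not change $K_d$. Consider a linear map with matrix $(\ell_{ij})$, and put $w=\ell_{11}+\ell_{12}\tau$. This map acts by
\[
\tau\mapsto(\ell_{21}+\ell_{22}\tau)\,w^{-1},\qquad a\mapsto\det(\ell_{ij})\,a\,w^{-3},
\]
followed by complex conjugation if the determinant is negative. Up to this conjugation, it replaces $V_d$ by $w^{-d}V_d$, and hence $K_d$ by $w^{-d}K_d$. So $\rho$ is invariant. Since $\dim V_{n+1}+\dim V_{n-2}=2n+1$, formula \eqref{dimW} with $l=n$ shows that $K_{n-2}\neq0$.

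2. Let $0\le\sigma\le n-2$ and $a=\tau^{\sigma+3}$. Then $1\in K_\sigma$. Suppose that $\deg R\le d$ and $aR(\tau)=Q(\tau)$, where $\deg Q\le d+3$. If $d+\sigma+3<2n$, the polynomial $t^{\sigma+3}R-Q$ has more roots than its degree allows, so it is zero. Thus, for this $a$,
\begin{equation}\label{divis}
\deg R\le d,\quad R(\tau)\in K_d,\quad d+\sigma+3<2n\quad\Longrightarrow\quad R=0\ \text{ or }\ \deg R\le d-\sigma .
\end{equation}
Taking $d=\sigma-1$, we get $K_{\sigma-1}=0$, so the index is $\sigma$.

For distinct $\tau_i$, genericity means that the linear map $(Q,R)\mapsto Q(\tau)-aR(\tau)$ is injective on pairs with $\deg Q\le n$, $\deg R\le n-3$. Its minors are polynomials in the real and imaginary parts of $\tau$ and $a$. We have just seen that the maximal minors do not all vanish identically.

3. Let $\Pi(t)=\prod_i(t-\tau_i)(t-\bar\tau_i)$, and consider the non-degenerate real bilinear form
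\[
\langle b,c\rangle:=2\operatorname{Re}\sum_{i=1}^n\frac{b_ic_i}{\Pi'(\tau_i)}
\]
on $\C^n$. For real polynomials $Q,R$, the number $\langle Q(\tau),R(\tau)\rangle$ is the sum of the residues of $QR/\Pi$. It vanishes if $\deg QR\le2n-2$. By counting dimensions, the annihilator of $V_d$ is $V_{2n-2-d}$. Since $\langle ab,c\rangle=\langle b,ac\rangle$, the annihilator of $W_l$ is
\[
\{c\in V_{2n-3-l}\mid ac\in V_{2n-l}\}=K_{2n-3-l}.
\]
This space is zero exactly when $2n-3-l<\rho$.

4. Here $K_{l-2}=0$, so \eqref{dimW} gives $\dim W_l=2l+1$.
\end{proof}

In the base coordinate $\phi_1$, the pair $(\tau,a)$ depends rationally on the $2$-jets of the gluing maps. So genericity is an open and dense condition on these jets too.

\subsection{The order of determinacy}

\begin{theorem}\label{thm:index}
Let $\F$ be transversal of index $\rho$. Then every singularity that is $C^{4n-7-2\rho}$-equivalent to $\F$ is $C^\infty$-equivalent to $\F$.
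\end{theorem}

The following lemma describes which terms of a diagram can be removed. Its second part will be used to show that nothing more can be removed.

\begin{lemma}\label{lem:lead}
Let $g$ be transversal, let $l\ge3$, and let $b\in\C^n$. Consider the equation
\begin{equation}\label{shift}
\psi g=g+bx^l+O(x^{l+1})
\end{equation}
for $\psi=\id+X$, where $X$ has order $d\ge2$.
\begin{enumerate}
\item If $b\in W_l$, it has a solution with $d\ge l-1$.
\item Let $l\le2n-2$, and let $\psi$ be a solution. If $d\ge l-1$, then $b\in W_l$. If $d\le l-2$, then $X_d=h\cdot(x,y)$, where $h(1,\tau)$ is a non-zero element of $K_{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, write $b=Q_l(\tau)-a\,h(1,\tau)$ with $h$ homogeneous of degree $l-2$. Take $X=h\cdot(x,y)+X_l$ and apply \eqref{lead2}, or \eqref{lead1} if $h=0$.

We turn to the second part. If $d\ge l$, then $b\in V_{l+1}$ by \eqref{lead1}. If $d<l$, then \eqref{lead1} gives $Q_d(\tau)=0$. As $\deg Q_d\le l<2n$, it follows that $Q_d=0$. So $X_d=h\cdot(x,y)$ with $h\ne0$, and $h(1,\tau)\neq0$ because $\deg h<2n$. By \eqref{lead2}, the vector $Q_{d+1}(\tau)-a\,h(1,\tau)$ equals $b$ if $d=l-1$, and equals zero if $d\le l-2$. These are the two assertions.
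\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
For $n=2$ we have $\rho=0$, and the claim is Theorem \ref{thm:det} with $\kappa=1$. Let $n\ge3$ and $k=2n-3-\rho$, so that $k\geq2$ and $2k-1=4n-7-2\rho$. By Proposition \ref{prop:diagram}, we may assume that the diagrams satisfy $g\equiv\tilde g\pmod{x^{k+1}}$. For every $l>k$ we have $W_l=\C^n$ by Lemma \ref{lem:index}. So Lemma \ref{lem:lead} allows us to match the coefficients of $x^{k+1},x^{k+2},\dots$ one after another. The diffeomorphism used in degree $l$ differs from the identity by terms of order at least $l-1$. Hence the infinite composition converges, and it takes $g$ to $\tilde g$.
\end{proof}

\subsection{Normal forms of generic singularities}

In this subsection, orthogonality and length refer to the standard Euclidean structure on $\C^n=\R^{2n}$. For $1\le k\le n-1$, let $\NN_k$ be the set of polynomial diagrams
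\[
g=\tau x+ax^2+b_3x^3+\dots+b_kx^k
\]
of degree at most $k$ that satisfy the following conditions:
\begin{itemize}
\item the slopes $\tau_i\in\HH$ are distinct, $\tau_1=\ii$, and $\tau_2=\lambda\ii$ with $\lambda>1$;
\item if $k\ge2$, then $(\tau,a)$ is generic, $a\perp V_3$ and $|a|=1$;
\item $b_l\perp W_l$ for $3\le l\le k$.
\end{itemize}
Let $\Gamma$ be the group of the four maps $(x,y)\mapsto(\pm x,\pm y)$.

\begin{theorem}\label{thm:nf}
\leavevmode
\begin{enumerate}
\item The set $\NN_k$ is a $\Gamma$-invariant manifold of dimension $k(2n-2-k)$. The $C^{2k-1}$-equivalence classes of generic singularities correspond bijectively to the points of $\NN_k/\Gamma$.
\item For generic singularities, $C^{2n-3}$-equivalence implies $C^\infty$-equivalence. So their smooth types correspond bijectively to the points of $\NN_{n-1}/\Gamma$, and $\dim\NN_{n-1}=(n-1)^2$.
\item Every generic singularity is $C^{2n-4,1}$-equivalent to a continuum of singularities that are pairwise not $C^{2n-3}$-equivalent.
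\end{enumerate}
\end{theorem}

\begin{proof}
The vector $\tau$ ranges over an open subset of $\R^{2n-3}$. For each $\tau$, the vector $a$ ranges over a non-empty open subset of a sphere of dimension $2n-5$. By Lemma \ref{lem:index}, $b_l$ ranges over the fiber of a vector bundle of rank $2n-2l-1$. So $\NN_k$ is a manifold of dimension $\sum_{l=1}^k(2n-2l-1)=k(2n-2-k)$.

The group $\Gamma$ is generated by the transformations $g(x)\mapsto-g(-x)$ and $g\mapsto-\bar g$. The first preserves the spaces $V_d$ and $W_l$, and the second replaces them by their complex conjugates. So both preserve $\NN_k$.

Next, every generic diagram is $k$-equivalent to an element of $\NN_k$. Indeed, a linear map puts $\tau_1,\tau_2$ in the required position. If $k\ge2$, a quadratic change of coordinates makes $a$ orthogonal to $V_3$. Then $a\ne0$, because $\rho=n-2\ge1$ means that $a\notin V_3$. The homothety with ratio $c$ replaces $a$ by $a/c$, so we can achieve $|a|=1$. Finally, Lemma \ref{lem:lead} makes $b_3,\dots,b_k$ orthogonal to $W_3,\dots,W_k$ in turn. Conversely, every element of $\NN_k$ is the $k$-jet of a generic diagram; for $k=1$ this follows from part 2 of Lemma \ref{lem:index}.

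To prove uniqueness, let $g,\tilde g\in\NN_k$ and $\psi g\equiv\tilde g\pmod{x^{k+1}}$. The isometry of $\HH$ induced by $\psi$ fixes $\ii$ and takes $\tau_2$ to $\tilde\tau_2$. These two points lie on the same geodesic ray from $\ii$, so they coincide, and the isometry is either the identity or $\tau\mapsto-\bar\tau$. After applying an element of $\Gamma$ to $\tilde g$, we may therefore assume that the linear part of $\psi$ is a scalar $c>0$. Then $\tilde\tau=\tau$, which settles the case $k=1$.

If $k\ge2$, then $\tilde a\in a/c+V_3$. Both $a$ and $\tilde a$ are unit vectors orthogonal to $V_3$, so $c=1$ and $\tilde a=a$. Suppose that $g$ and $\tilde g$ first differ in degree $l$, where $3\le l\le k$. Apply part 2 of Lemma \ref{lem:lead}. The case $d\le l-2$ cannot occur, since then $d-1<\rho$ and $K_{d-1}=0$. Hence $\tilde b_l-b_l\in W_l$. This vector is also orthogonal to $W_l$, so it vanishes, a contradiction. Together with Proposition \ref{prop:diagram}, this proves the first statement.

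The second statement follows from the first and from Theorem \ref{thm:index} with $\rho=n-2$. For the third, note that the fibers of the truncation map $\NN_{n-1}\to\NN_{n-2}$ are non-empty and one-dimensional, where $\NN_0$ is understood to be a point. By Theorem \ref{thm:main}, the singularities in one fiber are $C^{2n-4,1}$-equivalent. By the first statement, each $C^{2n-3}$-equivalence class meets the fiber in at most four points.
\end{proof}

\subsection{Sharpness in the non-generic case}

\begin{proposition}\label{prop:sharp}
For every $n\ge2$ and $0\le\rho\le n-2$, there are a transversal singularity $\F$ of index $\rho$ and a singularity $\tilde\F$ that is $C^{4n-8-2\rho,1}$-equivalent, but not $C^{4n-7-2\rho}$-equivalent, to $\F$.
\end{proposition}

\begin{proof}
The case $\rho=n-2$ is contained in Theorem \ref{thm:nf}. Let $\rho<n-2$ and $l=2n-3-\rho$, so that $n\geq3$ and $3\le l\le 2n-3$. Choose distinct $\tau_i\in\HH$ not lying on one geodesic. We define a diagram $g$ and a real vector field $Y$ tangent to its branches.

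If $\rho=0$, put $g=\tau x$ and $Y=x\partial_x+y\partial_y$. If $\rho\ge1$, put $g_i=xw_i(x)$, where $w_i$ solves
\[
(1-xw^{\rho+2})\,w'=w^{\rho+3},\qquad w(0)=\tau_i,
\]
and put $Y=x^\rho(x\partial_x+y\partial_y)-y^{\rho+2}\partial_x$. The differential equation says precisely that $Y$ is tangent to the curve $y=xw(x)$. It also gives $a=\tau^{\rho+3}$, so the index of $g$ is $\rho$ by the proof of Lemma \ref{lem:index}.

By the same lemma, there is a vector $b\notin W_l$. In view of Theorem \ref{thm:main} and Proposition \ref{prop:diagram}, it suffices to show that $g$ and $g+bx^l$ are not $l$-equivalent. Suppose that some $\psi$ satisfies \eqref{shift}. The induced isometry fixes all $\tau_i$, so the linear part of $\psi$ is a scalar $c$. If $\rho\geq1$, then $a\notin V_3$ and $a/c\in a+V_3$, so $c=1$. If $\rho=0$, homotheties preserve $g$, so we may assume that $c=1$. Thus $\psi=\id+X$, where $X$ has order $d\geq2$.

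If $d\le l-2$, Lemma \ref{lem:lead} gives $X_d=h\cdot(x,y)$ with $h(1,\tau)\in K_{d-1}$. We claim that $x^\rho$ divides $h$. For $\rho\ge1$ this follows from \eqref{divis}, because $(d-1)+\rho+3\le2n-3$. So $x^{-\rho}h\,Y$ is a real vector field with leading part $X_d$, tangent to all branches of $g$. Its flow at time $-1$ preserves $g$, and precomposing $\psi$ with this map increases $d$. After finitely many steps we get $d\ge l-1$. Then $b\in W_l$ by Lemma \ref{lem:lead}, a contradiction.
\end{proof}

\section{A criterion for direct product decomposition}

Let $\F_t$, $t\in T$, be a family of focus-focus singularities, where $0$ is an interior point of the cube $T\subset\R^s$. Its \emph{suspension} is the germ along the fiber over the origin of the map
\[
M\times T\times(S^1)^s\to\R^2\times\R^s,\qquad(p,t,\varphi)\mapsto(\F_t(p),t).
\]
If the maps $\F_t$ are integrable systems for a fixed symplectic form $\omega$, the suspension is an integrable system for $\omega+\sum dt_j\wedge d\varphi_j$, with a singularity of rank $s$. The counterexample in \cite[Section 5]{BI} is of this form.

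The suspension of a constant family is the direct product of a focus-focus singularity and a regular fibration. We call a suspension \emph{$C^r$-decomposable} if germs of $C^r$-diffeomorphisms of the total space and of the base take it to such a product.

\begin{theorem}\label{thm:product}
Every suspension is bi-Lipschitz decomposable. For $r=1,2,\dots,\infty$, it is $C^r$-decomposable if and only if $\F_t$ is $C^r$-equivalent to $\F_0$ for all small $t$.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{lem:triv} with $k=0$. For the second, put $k=\lceil r/2\rceil$, and let $g^t$ be the diagram of $\F_t$.

Suppose that $(\Psi,\psi)$ is a $C^r$-equivalence with the suspension of a constant family $\F'\colon M'\to\R^2$. It takes critical points to critical points and critical values to critical values. So it matches the pinch points of $\F_t$ with those of $\F'$ by a bijection independent of $t$.

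Fix $t$. Restrict $\Psi$ to $M\times\{t\}\times\{0\}$ and project to $M'$. Likewise, restrict $\psi$ to $\R^2\times\{t\}$ and project to $\R^2$. The slices are transversal to the sets of critical points and critical values, and the projections collapse the components of these sets. Hence we obtain local $C^r$-diffeomorphisms at the points $P_i(t)$ and at $0\in\R^2$ which intertwine $\F_t$ with $\F'$. By Lemma \ref{lem:nec}, as in the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:diagram}, $g^t$ is $k$-equivalent to the correspondingly relabeled diagram of $\F'$. So all $\F_t$ are $C^r$-equivalent.

Conversely, suppose that all $\F_t$ are $C^r$-equivalent. We claim that, for small $t$, there is a smooth family of germs of diffeomorphisms $\psi_t$ with $\psi_0=\id$ such that $\psi_tg^t$ and $g^0$ have the same $k$-jet.

For finite $k$, the $k$-jet of $g^t$ is a smooth function of $t$ with values in one orbit of the Lie group of $k$-jets of diffeomorphisms. A smooth map with values in an orbit of a Lie group action is smooth as a map to the corresponding homogeneous space \cite[Theorem 5.14]{KMS}. So it lifts locally to the group, which proves the claim.

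For $k=\infty$, the contact orders do not depend on $t$. If $p=1$, take $\psi_t=(\phi_1^0)^{-1}\circ\phi_1^t$. Otherwise, first make the $\kappa$-jet of $g^t$ constant as above, and then run the induction from the proof of Theorem \ref{thm:det}. At each step the numbers $c\neq0$, $\lambda$ and $\nu$ depend smoothly on $t$, on a fixed neighborhood of $t=0$. We obtain a formal diffeomorphism whose coefficients are smooth in $t$, and Borel's lemma with parameters realizes it by a smooth family $\psi_t$.

Replacing $\F_t$ by $\psi_t\circ\F_t$ does not change the smooth type of the suspension. After this, the $k$-jets of all the charts $\phi_i^t$ are invertible multiples of $y-g_i^0(x)$. Hence there are functions $h_i^t$, smooth in all variables and non-zero at the origin, such that $h_i^t\phi_i^t$ has constant $k$-jet; for $k=\infty$ we again use Borel's lemma. These products are normal charts, with normal coordinates $(u,(h_i^t\circ\F_t)\,v)$. Lemma \ref{lem:triv} now gives a decomposition of class $C^{2k,1}$, and $2k\ge r$.
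\end{proof}

\begin{corollary}
If $\F_0$ is generic, the following are equivalent: the suspension is $C^\infty$-decomposable; it is $C^{2n-3}$-decomposable; the point of $\NN_{n-1}/\Gamma$ representing $\F_t$ is constant for small $t$.
\end{corollary}

\begin{proof}
Genericity is an open condition, so this follows from Theorems \ref{thm:product} and \ref{thm:nf}.
\end{proof}

\begin{example}
Let $k\ge1$, and consider double pinched singularities with gluing maps $z+t(\operatorname{Re}z)^{k+1}$. These maps preserve $\operatorname{Im}z$, so they are realized by a family of integrable systems on one symplectic manifold \cite[Proposition 4.2, Remark 4.4]{BI}. Their $k$-jets are constant, while $m_{12}=k+1$ for $t\ne0$ and $m_{12}=\infty$ for $t=0$. The suspension is therefore an integrable system with three degrees of freedom that is $C^{2k}$-decomposable but not $C^{2k+1}$-decomposable.
\end{example}

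\end{document}
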